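# A short self-contained solution of Erdős Problem 633

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beeson, Laczkovich and Zhang determined which triangles can be cut into a non-square number of congruent triangles. Their proof rests on several earlier classification, rationality and counting theorems for tilings, and on the rational points of four elliptic curves. We prove the same theorem without any of these inputs. Necessity follows from the cancellation of interior edges, elementary counting and one eigenvector. Sufficiency follows from two explicit dissections and one Fermat descent.

## 1. Introduction

A *tiling* of a triangle $T$ is a dissection of $T$ into finitely many congruent triangles. Reflected copies are allowed, and the tiling need not be edge-to-edge. Erdős asked which triangles can be tiled only by a square number of tiles [So, p. 48]. The answer is due to Beeson, Laczkovich and Zhang [BLZ].

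**Theorem 1.** *A triangle $T$ has a tiling with a non-square number of tiles if and only if its angles, in some order $(A,B,C)$, satisfy one of the following conditions.*

1. *$A=B$.*
2. *$C=\pi/2$ and the legs are in the ratio $M/K$, where $M,K$ are integers and $M^2+K^2$ is not a square.*
3. *$(A,B,C)=(\pi/6,\pi/2,\pi/3)$.*
4. *$C=\pi/3$ and $\sqrt3\tan(A/2)\in\mathbb Q$.*
5. *$B=2A$ and $\sqrt3\tan(A/2)\in\mathbb Q$.*
6. *$B=2A$ and $\sin(A/2)\in\mathbb Q$.*
7. *$C=A/2+B$ and $2\sin(A/4)=M/K$, where $M,K$ are integers and $2K^2-M^2$ is not a square.*
8. *$C=2A+B/2$ and $\sqrt3\tan(A/2)\in\mathbb Q$.*

### The previous proof, and what is new

The only earlier proof I know is that of [BLZ], and much of its difficulty lies in results that it quotes. The later paper [BR] on prime tilings relies on the same classification and rationality theorems.

The contribution here is a proof of Theorem 1 that quotes **no theorem about tilings and no theorem about elliptic curves**. The deepest fact it uses is that $\zeta\mapsto\zeta^k$ defines an automorphism of a cyclotomic field when $k$ is prime to the order of $\zeta$.

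| Input to the proof in [BLZ] | Replacement proved here |
|---|---|
| Laczkovich's classification of possible tiles [L95, Theorems 4.1, 5.3] | A count of angles, and the conjugates of one angle equation (§3) |
| Classification of tilings whose tile is similar to $T$ [SWW] | The signs of one eigenvector (§4) |
| The rationality theorem [BZ], whose proof uses directed graphs attached to the tiling | Two signed perimeters and the area (§6) |
| Beeson's tiling equations [B] | The area alone (§5) |
| Existence theorems [L95, Theorems 2.4, 2.5] | Two dissections and four straight cuts (§7) |
| Rank and torsion of four elliptic curves | One descent and one congruence modulo 4 (§8) |

The first three replacements prove only what Theorem 1 needs, which is less than the theorems they replace. In particular, they never have to analyse an isosceles $T$.

### Credit for ideas

Conjugate tilings and the counting of angles are due to Laczkovich [L90, L95]. Signed lengths go back to Hadwiger and Glur [HG]. They are applied to these tilings in [L12] and [BZ], in the colouring equation of [B], and in work of Bonfioli cited in [BR].

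The matrix in §4 is a standard tool for tilings by triangles similar to $T$; compare [SWW]. The observation about $c$-edges in §6 appears in [BZ]. Side and area formulas like those of §5 appear in [B, Z, BR]. The dissections are versions of those in [G, L95, B, Z]. The descent follows the method of Fermat and Euler, and the first two of its three cases are classical.

## 2. Cancellation of interior edges

Fix a tiling of $T$ by $N$ copies of a triangle $R$ with angles $\alpha,\beta,\gamma$ and opposite sides $a,b,c$. Label each tile by a chosen congruence with $R$. A *corner* is a vertex of $T$. A *vertex* or *edge* of the tiling is a vertex or side of a tile.

At any vertex other than a corner, the tile angles sum to $\pi$ or $2\pi$. Let $P,Q,S$ be the total numbers of angles $\alpha,\beta,\gamma$ at the three corners, so that
$$P\alpha+Q\beta+S\gamma=\pi .$$

Put $\Gamma=\mathbb Z\alpha+\mathbb Z\beta+\mathbb Z\gamma\subset\mathbb R$. Place $T$ in $\mathbb C$ with one corner at $0$ and one side horizontal. Then every edge has its direction in $\Gamma$. Indeed, if one edge of a tile does, then all three do, and any two tiles can be joined by a path in $T$ avoiding the vertices.

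**Lemma 2.** *Let $f$ be a real function on ordered pairs of vertices, with $f(x,y)+f(y,z)=f(x,z)$ whenever $x,y,z$ are collinear (not necessarily distinct). For a triangle $\Delta$ with vertices $x,y,z$ in counterclockwise order, put $f(\Delta)=f(x,y)+f(y,z)+f(z,x)$. Then $f(T)$ is the sum of $f(\Delta)$ over the tiles.*

*Proof.* The hypothesis gives $f(y,x)=-f(x,y)$. Split every edge at the vertices lying on it. Each interior piece occurs once in each direction and cancels. The remaining pieces make up the boundary of $T$. ∎

We apply this lemma twice.

**Lemma 3 (signed perimeter).** *Let $\chi:\Gamma\to\{\pm1\}$ be a homomorphism with $\chi(\pi)=-1$. For a triangle $\Delta$ with angles $\theta_i\in\Gamma$ and opposite sides $\ell_i$, put $\Phi(\Delta)=\sum_i\chi(\theta_i)\ell_i$. Then $\Phi(T)/\Phi(R)$ is an integer.*

*Proof.* The triangle inequality gives $\Phi(R)\ne0$. Put $f(x,y)=\chi(\theta)|y-x|$ if $y-x$ has direction $\theta\in\Gamma$, and $f(x,y)=0$ otherwise. On each line $f$ is a signed length or zero, so Lemma 2 applies.

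As we go round a tile or $T$ from side $\ell_i$ to side $\ell_j$, the direction turns by $\theta_i+\theta_j$. Hence $\chi(\text{direction of }\ell_i)\,\chi(\theta_i)$ does not depend on $i$, and $f(\Delta)=\pm\Phi(\Delta)$. So $\Phi(T)$ is a sum of $N$ terms $\pm\Phi(R)$. ∎

**Lemma 4 (conjugation).** *Suppose $\alpha,\beta,\gamma$ are multiples of $\pi/n$, and let $k$ be prime to $2n$. Then there are a sign $\eta$ and numbers $\alpha',\beta',\gamma'\in(0,\pi)$ with*
$$(\alpha',\beta',\gamma')\equiv\eta k\,(\alpha,\beta,\gamma)\pmod\pi,\qquad P\alpha'+Q\beta'+S\gamma'=\pi .$$

*Proof.* Let $\zeta=e^{i\pi/(2n)}$ and $F=\mathbb Q(\zeta)$. Scale so that $(a,b,c)=(\sin\alpha,\sin\beta,\sin\gamma)$. Then all edge vectors lie in $F$, and hence so do the corners.

In fact all vertices lie in $F$. Otherwise, consider the tiles having a vertex outside $F$; all their vertices are outside $F$. Let $v$ be an extreme point of the convex hull of their union. Every tile with vertex $v$ is among these tiles, so the angles at $v$ sum to less than $\pi$. Thus $v$ is a corner, although $v\notin F$. This is a contradiction.

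Let $\sigma$ be the automorphism $\zeta\mapsto\zeta^k$ of $F$. It commutes with complex conjugation. For a triangle $\Delta=xyz$, write $\Delta^\sigma$ for the triangle with vertices $\sigma x,\sigma y,\sigma z$. The signed area $s$ of $\Delta$ satisfies
$$4is=\overline{(y-x)}\,(z-x)-(y-x)\,\overline{(z-x)},$$
so $\Delta^\sigma$ has signed area $\sigma(is)/i$. Therefore $\sigma$ preserves collinearity and non-collinearity. Since the tiles have equal areas, the images of the counterclockwise tiles all have the same orientation $\eta=\pm1$.

Take a point $w$ that lies on no line through two image vertices. Let $f(x,y)$ be the signed angle subtended at $w$ by the segment from $\sigma x$ to $\sigma y$. Lemma 2 applies. For a tile $\Delta$, we have $f(\Delta)=2\pi\eta$ if $w\in\Delta^\sigma$, and $f(\Delta)=0$ otherwise. Likewise $|f(T)|$ is $2\pi$ or $0$ according as $w\in T^\sigma$ or not. Hence the triangles $\Delta^\sigma$ form a dissection of $T^\sigma$.

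Suppose a counterclockwise tile $xyz$ has angle $\theta$ at $x$. Then $\rho=(z-x)/(y-x)$ satisfies $\rho/\bar\rho=e^{2i\theta}$. Applying $\sigma$ shows that the corresponding angle $\theta'$ of the image satisfies $\theta'\equiv\eta k\theta\pmod\pi$. Finally, $\sigma$ is injective, so the angles at the corners of $T^\sigma$ are exactly the images of those at the corners of $T$. They sum to $\pi$. ∎

## 3. The corners

To prove necessity we may assume that conditions (1) and (3) fail. Thus in §§3, 4 and 6 we assume:

> $N$ is not a square, $T$ is scalene, and $T$ is not the $(\pi/6,\pi/3,\pi/2)$ triangle.

**Proposition 5.** *After renaming the angles of $R$, one of the following holds:*

- (a) $(P,Q,S)=(1,1,1)$;
- (b) $(P,Q,S)=(2,2,0)$;
- (c) $(P,Q,S)=(3,1,0)$ *and* $\alpha\in\{\pi/10,\,3\pi/10\}$;
- (d) $P=3$, $1\le Q\le3$, $S=0$, *and $\alpha/\beta$ is irrational.*

*Proof.* If $P,Q,S\ge1$, then $\alpha+\beta+\gamma=\pi$ gives (a). Otherwise rename so that $S=0$ and $P\ge Q$. The three angles of $T$ are distinct, so $P+Q\ge4$. Apart from (b), we therefore have $P\ge3$.

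*Suppose $\alpha/\beta$ is irrational.* The vertices other than the corners carry all $N$ angles $\gamma$, and their total angle is $(N-1)\pi$. So at one of them we have
$$p\alpha+q\beta+r\gamma=h\pi,\qquad h\in\{1,2\},\quad p,q\ge 0,\quad r\ge h+1 .$$
Substitute $\pi=P\alpha+Q\beta$ and $\gamma=(P-1)\alpha+(Q-1)\beta$, and compare the coefficients of $\alpha$. We get $hP\ge(h+1)(P-1)$, that is, $P\le h+1\le3$. This gives (d).

*Suppose $\alpha/\beta$ is rational.* Then $\alpha/\pi$ and $\beta/\pi$ are rational. Let $n$ be their least common denominator, and let $m>1$ be the denominator of $\alpha/\pi$. For each $k$ prime to $2n$, Lemma 4 gives
$$P\alpha'+Q\beta'=\pi. \tag{3.1}$$
Since $P\ge3$ and $P+Q\ge4$, we have $\alpha'<\pi/3$, and likewise $\alpha<\pi/3$.

As $k$ varies, $k\alpha/\pi$ runs modulo 1 through all reduced fractions $j/m$. So each of these is at distance less than $1/3$ from an integer. This excludes $m=2$. For other $m$, take
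$$j=\tfrac{m-1}2,\qquad \tfrac m2-1,\qquad \tfrac m2-2$$
according as $m$ is odd, $m\equiv0$ or $m\equiv2\pmod4$. This leaves only $m\in\{4,6,10\}$.

We claim that $n=m$ if $Q>0$. Let $k$ be prime to $n$ (which is even), with $k\equiv1\pmod m$. Since $\alpha,\alpha'\in(0,\pi/3)$, the congruence $\alpha'\equiv\eta\alpha\pmod\pi$ forces $\eta=1$ and $\alpha'=\alpha$. Then (3.1) gives $\beta'=\beta$, so $k\equiv1\pmod n$. Thus the reduction map $(\mathbb Z/n)^\times\to(\mathbb Z/m)^\times$ is injective, and $\varphi(n)\le\varphi(m)$. As $m$ is even and divides $n$, the claim follows.

Hence, whether or not $Q=0$, all angles of $T$ are multiples of $\pi/m$. Our assumptions on $T$ exclude $m=4$ and $m=6$. So $m=10$, and some $k$ gives $\alpha'=3\pi/10$. Now (3.1) forces $P=3$ and $Q\beta'=\pi/10$. Then $Q>0$, so $n=10$ and $\beta'$ is a multiple of $\pi/10$. Hence $Q=1$, and (c) holds. ∎

## 4. Two corners filled by single tiles

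**Proposition 6.** *If two corners of $T$ are each filled by a single tile, then condition (2) holds.*

*Proof.* In each case of Proposition 5, we may take these two corners to carry the angles $\alpha$ and $\beta$. So $T$ is similar to $R$, with irrational ratio $\lambda=\sqrt N$. We first show:
$$\text{the sides }\lambda a\text{ and }\lambda b\text{ of }T\text{ consist entirely of }c\text{-edges.}\tag{4.1}$$

Write $v=(a,b,c)$, and let $e_{ij}$ be the number of edges of length $v_j$ on the side $\lambda v_i$. The integer matrix $(e_{ij})$ has eigenvector $v$ with eigenvalue $\lambda$. So it also has a real eigenvector $w$ with eigenvalue $-\lambda$. Scale $w$ so that $\max_i|w_i|/v_i=1$.

Give the length $v_i$ the mark $+$ if $w_i=v_i$, and the mark $-$ if $w_i=-v_i$. If $v_i$ has the mark $\pm$, then
$$\sum_j e_{ij}(v_j\pm w_j)=\lambda(v_i\mp w_i)=0,$$
and every term on the left is nonnegative. So *all edges on the side $\lambda v_i$ have the opposite mark.*

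In particular both marks occur, so $a$ or $b$ is marked. By symmetry, suppose that $a$ has the mark $+$.

- The tile at the corner $\beta$ has its $a$- and $c$-edges on the sides $\lambda a$ and $\lambda c$, in some order. The side $\lambda a$ has no $a$-edge, so it gets the $c$-edge. Thus $c$ has the mark $-$.
- The tile at the corner $\alpha$ has its $b$- and $c$-edges on the sides $\lambda b$ and $\lambda c$. The side $\lambda c$ has no $c$-edge, so it gets the $b$-edge. Thus $b$ has the mark $+$.

This proves (4.1). Write $\lambda a=Mc$ and $\lambda b=Kc$ with integers $M,K$, and consider the four cases.

In case (a), the tile at the third corner has its $a$- and $b$-edges on the sides $\lambda a$ and $\lambda b$. This contradicts (4.1).

In case (c), $\gamma=2\alpha$, so $4\cos^2\alpha=(c/a)^2=N/M^2$. But $4\cos^2\alpha=(5\pm\sqrt5)/2$ is irrational.

In case (d), $\Gamma$ is free abelian on $\alpha,\beta$. The choice $\chi(\alpha)=-1$, $\chi(\beta)=1$ gives $\chi(\pi)=-1$. By Lemma 3, $\lambda=\Phi(T)/\Phi(R)$ is an integer, which is false.

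So case (b) holds. Then $\gamma=\pi/2$ and $M^2+K^2=\lambda^2=N$, which is condition (2). ∎

## 5. Six shapes

This section is pure trigonometry and is used in both directions of the proof. Suppose $R$ satisfies either $3\alpha+3\beta=\pi$ (rows I–IV) or $3\alpha+2\beta=\pi$ (rows V and VI). Each row describes a triangle $T_0$, and $N_0$ denotes $\operatorname{area}(T_0)/\operatorname{area}(R)$.

| Shape | Angles | Opposite sides | $N_0$ |
|---|---|---|---|
| I | $\alpha,\ \alpha+2\beta,\ \alpha+\beta$ | $ab,\ b(a+b),\ bc$ | $b(a+b)$ |
| II | $2\alpha,\ 2\beta,\ \alpha+\beta$ | $a(a+2b),\ b(2a+b),\ c^2$ | $(a+2b)(2a+b)$ |
| III | $\alpha,\ 2\alpha,\ 3\beta$ | $c^2,\ c(a+2b),\ 3b(a+b)$ | $3(a+b)(a+2b)$ |
| IV | $\alpha,\ 2\beta,\ 2\alpha+\beta$ | $ac,\ b(2a+b),\ c(a+b)$ | $(a+b)(2a+b)$ |
| V | $\alpha,\ 2\alpha,\ 2\beta$ | $c^2,\ c(b+c),\ b(b+2c)$ | $(b+c)(b+2c)$ |
| VI | $2\alpha,\ \beta,\ \alpha+\beta$ | $a(b+c),\ bc,\ c^2$ | $c(b+c)=2c^2-a^2$ |

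To check the table, put $L(\theta)=c\sin\theta/\sin\gamma$. Then $L(\alpha)=a$, $L(\beta)=b$ and $L(\alpha+\beta)=c$. Also $L(2\theta)=2\cos\theta\,L(\theta)$ and $L(3\alpha)=(4\cos^2\alpha-1)a$.

If $3\alpha+3\beta=\pi$, then $\gamma=2\pi/3$ and
$$c^2=a^2+ab+b^2,\qquad 2c\cos\alpha=a+2b,\qquad 2c\cos\beta=2a+b. \tag{5.1}$$
Hence $L(3\beta)=L(3\alpha)=3ab(a+b)/c^2$ and $L(2\alpha+\beta)=L(\alpha+2\beta)=2c\cos\beta-a=a+b$.

If $3\alpha+2\beta=\pi$, then $\gamma=(\pi+\alpha)/2$, and the law of sines gives
$$a=2c\sin(\alpha/2),\qquad 2c\cos\alpha=b+c,\qquad c^2=a^2+bc. \tag{5.2}$$
Hence $L(2\beta)=L(3\alpha)=ab(b+2c)/c^2$.

In each row, the listed sides are proportional to the values of $L$ at the listed angles. Each $T_0$ has an angle $\alpha$ or $\pi-\gamma$. So $N_0$ is the product of the two sides at that angle, divided by $bc$ or $ab$ respectively.

Call $R$ *rational* if the ratios of its sides are rational.

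**Lemma 7.** *For a non-equilateral triangle $T$:*

- *Conditions (4), (5), (8), (6) say respectively that $T$ has shape I, III, IV, V for some rational $R$.*
- *Condition (7) says that $T$ has shape VI for some rational $R$ such that $2-(a/c)^2$ is not the square of a rational number.*
- *Shape II with $R$ rational implies condition (4).*

*Proof.* The angles $\theta$ with $e^{i\theta}\in\mathbb Q(\sqrt{-3})$ form an additive group $G$ containing $\pi/3$. We have
$$i\tan(\theta/2)=\frac{e^{i\theta}-1}{e^{i\theta}+1},$$
so $\theta\in(0,\pi)$ lies in $G$ if and only if $\sqrt3\tan(\theta/2)\in\mathbb Q$.

In rows I–IV, $e^{i\alpha}=(a+2b+a\sqrt{-3})/(2c)$. So $R$ is rational if and only if $\alpha\in G$, and then all angles of $T_0$ lie in $G$. In rows V and VI, (5.2) shows that $R$ is rational if and only if $a/c=2\sin(\alpha/2)$ is rational. Thus each shape implies its condition.

For the converses, take $(\alpha,\beta)$ as follows:

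| Condition | (4) | (5) | (8) | (6) | (7) |
|---|---|---|---|---|---|
| $(\alpha,\beta)$ | $(A,\ \pi/3-A)$ | $(A,\ C/3)$ | $(A,\ B/2)$ | $(A,\ C/2)$ | $(A/2,\ B)$ |

In (4) both $A$ and $B$ lie in $G$, so we may first interchange them if necessary to get $A<\pi/3$. ∎

## 6. End of the proof of necessity

By Proposition 6, we may assume that at most one corner is filled by a single tile. Then $P+Q+S\ge5$, so we are in case (d) with $Q=2$ or $Q=3$.

- If $Q=2$, the corners contain $1,2,2$ tiles. As $T$ is scalene, it has shape V or VI according as the single angle is $\alpha$ or $\beta$.
- If $Q=3$, the corners contain $2,2,2$ or $1,2,3$ tiles. The first possibility gives shape II. In the second, by symmetry, let the single angle be $\alpha$. The corner with two tiles is $\alpha+\beta$, $2\alpha$ or $2\beta$, giving shape I, III or IV.

Scaling the whole tiling by $t$ multiplies the sides of $T$ by $t$, and the sides of $T_0$ by $t^2$. So we may choose the scale to make **$T$ congruent to $T_0$**. Then $N=N_0$.

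**Proposition 8.** *At this scale, $a,b,c$ are rational.*

*Proof.* The group $\Gamma$ is free abelian on $\alpha,\beta$, so it has two homomorphisms $\chi$ as in Lemma 3. We index them by $\varepsilon=\pm1$.

- In rows I–IV take $\chi(\alpha)=\varepsilon$ and $\chi(\beta)=-\varepsilon$. Then $\Phi(R)=c+\varepsilon(a-b)$.
- In rows V and VI take $\chi(\alpha)=-1$ and $\chi(\beta)=\varepsilon$. Then $\Phi(R)=\varepsilon(b+c)-a$.

In the next table, $\Phi(T)$ is read off from §5. The last column is checked by multiplying it by $\Phi(R)$ and using the formula for $c^2$ in (5.1) or (5.2).

| Shape | $\Phi(T)$ | $\Phi(T)/\Phi(R)$ |
|---|---|---|
| I | $\varepsilon b(2a+b)-bc$ | $\varepsilon c-a$ |
| II | $3ab$ | $c-\varepsilon(a-b)$ |
| III | $c(a+2b)+\varepsilon(a^2-2ab-2b^2)$ | $2a+b-\varepsilon c$ |
| IV | $b(2a+b)-\varepsilon bc$ | $c-\varepsilon a$ |
| V | $b^2+3bc$ | $a+\varepsilon(b+c)$ |
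| VI | $a(b+c)-\varepsilon a^2$ | $\varepsilon a$ |

By Lemma 3, the last column is an integer for both values of $\varepsilon$. So its constant term and its coefficient of $\varepsilon$ are both rational. For three shapes, the area finishes the proof.

- **III.** Here $c$ and $2a+b$ are rational. Since $N=3c^2+3b(2a+b)$, so is $b$.
- **IV.** Here $a$ and $c$ are rational. Since $N=a^2+c^2+2ab$, so is $b$.
- **V.** Here $a$ and $b+c$ are rational. Since $N=(b+c)(b+2c)$, so is $b+2c$.

For the other shapes we also use one side of $T$. Each side has length $xa+yb+zc$, where the nonnegative integers $x,y,z$ count its edges.

Moreover $z\ge1$. Otherwise each edge on that side has an angle $\gamma$ at one of its ends. No $\gamma$ occurs at a corner, so by the pigeonhole principle two of these angles meet at one point of the side. This is impossible, as $\gamma>\pi/2$.

- **I.** Here $a$ and $c$ are rational. The side $ab$ gives $(a-y)b=xa+zc>0$, so $b$ is rational.
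- **II.** Here $c$ and $d=a-b$ are rational, and hence so is $3ab=c^2-d^2$. By symmetry assume $d>0$. The side $b(2a+b)=3ab-db$ gives $(x+y+d)b=3ab-xd-zc$, so $b$ is rational.
- **VI.** Here $a$ is rational, and hence so are $c^2=(N+a^2)/2$ and $bc=c^2-a^2$. The side $c^2$ gives $(c^2-xa)c=y\,bc+zc^2>0$. So $c$ is rational, and then $b$ is too. ∎

In shape VI we also see that $2-(a/c)^2=N/c^2$ is not a rational square. Lemma 7 now gives one of the conditions (4)–(8). This proves necessity.

## 7. Constructions

Equally spaced lines parallel to the sides cut any triangle into $n^2$ congruent triangles similar to it. Call this *subdividing*.

Conditions (1)–(3) are handled by the usual dissections.

- In (1), cut along the axis of symmetry to get two tiles.
- In (2), scale the legs to $M$ and $K$. The altitude to the hypotenuse gives two similar triangles with hypotenuses $M$ and $K$. Subdividing them gives $M^2+K^2$ congruent tiles.
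- In (3), bisect the angle $\pi/3$ and halve the resulting isosceles triangle to get three tiles.

For the other conditions, let $R$ have integer sides. Write $tR$ for a copy of $R$ scaled by $t$.

**Proposition 9.** *In rows I and III–VI, $T_0$ has a tiling with $n^2N_0$ tiles for some positive integer $n$.*

*Proof.* Call a polygon *good* if it can be cut into triangles $tR$ with rational, possibly different, factors $t$. If $n$ is a common denominator of these factors, subdividing tiles the polygon by copies of $\frac1nR$. So it suffices to show that $T_0$ is good.

Goodness is preserved by rational scaling. We use two further facts.

- A parallelogram with rational sides that shares an angle with $R$ is good. Indeed, a suitable grid cuts it into parallelograms each made of two copies of $\frac1nR$.
- Call a triangle *shape* good if it has a good representative with rational sides. If a cut through a vertex divides a triangle into two good shapes, then its own shape is good. To see this, scale the cut to length 1.

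*The equilateral shape is good when $\gamma=2\pi/3$.* Take the isosceles trapezoid with base angles $\pi/3$, legs $ab$, and bases $a^2+b^2$ and $a^2+ab+b^2=c^2$. Divide its short base into parts $a^2$ and $b^2$, and join the dividing point to the ends of the long base. The two outer triangles are $aR$ and $bR$. The middle one has sides $ac,bc,c^2$, so it is $cR$. Thus this trapezoid is good.

Now cut the trapezoid with sides $1,1,1,2$ into $h$ strips of equal height, parallel to its bases. For large $h$, each strip consists of the previous trapezoid scaled by $1/(hab)$ and a parallelogram with rational sides and an angle $2\pi/3$. So the $1,1,1,2$ trapezoid is good.

Three such trapezoids form an equilateral triangle of side 3. To see this, join its centre to the points dividing the successive sides in the ratio $2:1$.

*Shape VI is good.* Here $3\gamma+\beta=2\pi$. From a point $O$ draw, in cyclic order, segments
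$$OU=ab,\qquad OX=b^2,\qquad OZ=ab,\qquad OW=a^2,$$
with consecutive angles $\gamma,\gamma,\gamma$, so that $\angle WOU=\beta$. Complete $W,O,U$ to a parallelogram $WOUY$, which is good.

The triangles $OUX$ and $OZX$ are copies of $bR$, and $OZW$ is a copy of $aR$. Their angles at $U$ and $W$ are $\beta$, while the parallelogram has angle $\pi-\beta$ at these points. So the four pieces form the triangle $XYZ$. Its sides are integers, and its angles at $X,Y,Z$ are $2\alpha,\beta,\alpha+\beta$.

*The remaining shapes each need one cut.* In the following list, a prime means that $\alpha$ and $\beta$ are interchanged. This is harmless, because the relation $3\alpha+3\beta=\pi$ is symmetric. In each cut, the first part of the divided angle is the one next to the corner $\alpha$.

| Shape | Angle divided | Pieces |
|---|---|---|
| I | $\alpha+2\beta$ into $\beta$ and $\alpha+\beta$ | shape of $R$; equilateral |
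| IV | $2\beta$ into $\beta$ and $\beta$ | shape of $R$; I′ |
| III | $3\beta$ into $2\beta$ and $\beta$ | IV; IV′ |
| V | $2\beta$ into $\beta$ and $\beta$ | shape of $R$; VI |

Thus all five shapes are good. Since $T_0$ has integer sides, it is good. ∎

## 8. The numbers of tiles are not squares

**Lemma 10.** *Let $(k,\ell)$ be $(1,1)$, $(3,3)$ or $(9,27)$. If $x,y,z$ are positive integers with $\gcd(x,y)=1$ and*
$$z^2=x^4-kx^2y^2+\ell y^4, \tag{8.1}$$
*then $z=1$.*

*Proof.* Put $D=4\ell-k^2\in\{3,27\}$ and $w=2x^2-ky^2$. Then
$$4z^2=w^2+Dy^4. \tag{8.2}$$
In particular, $z=1$ forces $D=3$, $y=1$ and $w=\pm1$, and so $x=1$.

In every solution, $z$ is odd and prime to $y$. It is also prime to 3. For $k=1$ this holds because $z^2\equiv(x^2+y^2)^2\pmod3$. For $k=3$ or $9$, if $3\mid z$ then $3\mid x$. The right side of (8.1) would then contain the same odd power of 3 as $\ell$, which is impossible.

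Suppose there is a solution with $z>1$, and take one with $z$ least.

*Step 1: if $k=1$, we may assume that $y$ is even.* By symmetry, it suffices to exclude odd $x>y$. In that case $(xy,\ x^2-y^2,\ z)$ is a primitive Pythagorean triple. So $xy=r^2-t^2$ and $x^2-y^2=2rt$ with $r,t$ positive and coprime. For $z_1=(x^2+y^2)/2>1$ we get
$$z_1^2=r^4-r^2t^2+t^4,\qquad z^2=z_1^2+3r^2t^2 .$$
This contradicts minimality.

*Step 2: the first factorization.* Let $g=\gcd(y,2)$. The numbers $(2z\pm w)/g^2$ are integers, since $2z\equiv w\equiv2\pmod4$ when $y$ is even. Their sum is $4z/g^2$, and by (8.2) their product is $D(y/g)^4$. So they are positive.

They are also coprime. An odd common prime would divide both $z$ and $3y$. Moreover, their product is odd if $g=1$, and their sum is odd if $g=2$.

They therefore equal $u^4$ and $Dv^4$ in some order, where $u,v>0$, $uv=y/g$ and $\gcd(u,3v)=1$. With $X=2x/g$, their sum and difference give
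$$4z/g^2=u^4+Dv^4,\qquad X^2=2ku^2v^2\pm(u^4-Dv^4). \tag{8.3}$$

The minus sign is impossible. If $3\mid k$, it gives $X^2\equiv-1\pmod3$. If $k=1$, then $g=2$ and $z=u^4+3v^4$ is odd. So $u$ and $v$ have opposite parity, and the minus sign gives $X^2\equiv-1\pmod4$.

*Step 3: the second factorization.* With the plus sign, (8.3) reads
$$X^2=(u^2+kv^2)^2-4\ell v^4 .$$
The positive integers $(u^2+kv^2\pm X)/2$ have product $\ell v^4$ and sum $u^2+kv^2$. This sum is prime to $\ell v$. So the two integers are $r^4$ and $\ell t^4$ in some order, with $r,t$ positive and coprime and $rt=v$. Adding them gives
$$u^2=r^4-kr^2t^2+\ell t^4,$$
which is a new solution of (8.1).

If $u=1$, then $D=3$ and $r=t=1$, as noted at the start. Then (8.3) gives $z=g^2$, which is impossible for odd $z>1$. So $u\ge2$, and (8.3) gives $z>u^4/4>u$. This contradicts minimality. ∎

**End of the proof of Theorem 1.** Let $T$ satisfy one of (4)–(8). We may assume that $T$ is not equilateral. By Lemma 7, it has shape I, III, IV, V or VI for a rational $R$. Scale $R$ so that $a,b,c$ are integers with no common factor. By Proposition 9, it suffices to show that $N_0$ is not a square.

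For shape VI, $N_0=c^2\bigl(2-(a/c)^2\bigr)$, so this is part of condition (7).

For shape V, write $a/c=M/K$ in lowest terms. By (5.2), $(a,b,c)=(MK,\ K^2-M^2,\ K^2)$, and so
$$N_0=(2K^2-M^2)(3K^2-M^2).$$
The two factors are positive and coprime. The second is $2$ or $3$ modulo $4$, so $N_0$ is not a square.

For shapes I, III and IV, put $s=a+b$. By (5.1), $\gcd(a,b)=1$ and
$$c^2=s^2-sb+b^2=h^2-3hs+3s^2\qquad\text{for }h\in\{2a+b,\ a+2b\}.$$
Both $b$ and $h$ are prime to $s$. Suppose that $N_0$ is a square.

- In shape I, $N_0=sb$. So $s=x^2$ and $b=y^2$, and $c^2=x^4-x^2y^2+y^4$.
- In shape IV, $N_0=hs$ with $h=2a+b$. So $h=x^2$ and $s=y^2$, and $c^2=x^4-3x^2y^2+3y^4$.
- In shape III, $N_0=3hs$ with $h=a+2b$. Here $3\nmid h$, since otherwise $c^2$ would be divisible by 3 but not by 9. So $h=x^2$ and $s=3y^2$, and $c^2=x^4-9x^2y^2+27y^4$.

In each case $x$ and $y$ are coprime, so Lemma 10 gives $c=1$. But $c^2=a^2+ab+b^2\ge3$. This contradiction completes the proof. ∎
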